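\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\ldr}[1]{{{\pounds}}_{#1}}
\newcommand{\ip}[1]{{\mathbf{i}}_{#1}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Skew}{Skew}

\begin{document}
\title{Dorfman connections and linear splittings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
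  Let $E\to M$ be a vector bundle. A theorem of Jotz Lean identifies
  the linear splittings of $TE\oplus T^*E$ with the Dorfman
  $TM\oplus E^*$-connections on $E\oplus T^*M$. We give a short and
  elementary proof. In a chart, each of the two objects is described
  by one tensor, and the formula relating them says that the two
  tensors are equal.

  The same description yields the pairing, the anchor and the
  Courant-Dorfman bracket in an arbitrary linear splitting, including
  the curvature term, in a few lines each.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper gives a short proof of the correspondence between Dorfman
connections and linear splittings of the standard Courant algebroid
over a vector bundle. Our model is a familiar remark on ordinary
connections. In a local frame of a vector bundle $E\to M$, a linear
splitting of $TE$ lifts a vector $X$ to the vector at $y\in E$ with
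components $(X,S(X,y))$, where $S$ is a tensor. A linear connection
reads $\nabla_Xe=X(e)-S'(X,e)$, where $S'$ is a tensor of the same
type. The vector $Te(X)$ has components $(X,X(e))$, so
\[
Te(X)-(\nabla_Xe)^\uparrow
\]
is the lift of $X$ along every section $e$ exactly when $S=S'$. Thus
splittings and connections determine each other.

Now replace $TE$ by $TE\oplus T^*E$. The main theorem of
\cite[Theorem 4.1]{Jotz18} states that the linear splittings $\Sigma$
of this double vector bundle correspond bijectively to the
\textbf{Dorfman connections}
\[
\Delta\colon\Gamma(TM\oplus E^*)\times\Gamma(E\oplus T^*M)
\to\Gamma(E\oplus T^*M),
\]
through the formula
\begin{equation}\label{relation}
\Sigma\bigl((X,\varepsilon)(m),e(m)\bigr)
=\bigl(T_me\,X(m),\dr_{e(m)}\ell_\varepsilon\bigr)
-\bigl(\Delta_{(X,\varepsilon)}(e,0)\bigr)^\uparrow(e(m)).
\end{equation}
The second main result \cite[Theorem 4.9]{Jotz18} expresses the
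Courant-Dorfman bracket through $\Delta$ and its curvature.

We observe that, in a chart, \emph{the vertical component of
$(T_me\,X(m),\dr_{e(m)}\ell_\varepsilon)$ is itself given by a Dorfman
connection}, which we call $\Delta^0$. The vertical component of the
right-hand side of \eqref{relation} is therefore the difference of
two Dorfman connections. Such a difference is an arbitrary tensor of
the type that describes a splitting, and both directions of the
theorem follow at once. The operator $\Delta^0$ also accounts for two
of the three terms in the coordinate formula for the bracket of a
linear section with a core section. This gives the second result.

\medskip

In \cite{Jotz18} the two directions are treated separately. An
operator is extracted from $\Sigma$, and its smoothness and its
Leibniz rules are verified. For the converse, the right-hand side of
\eqref{relation} has to be shown to depend only on the values of the
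sections at $m$ and to respect both vector bundle structures. Here
these verifications are replaced by the product rule for the single
explicit operator $\Delta^0$. The bracket formulas are obtained in
\cite[Appendix B]{Jotz18} from three lemmas and a long computation
with flows, which we also avoid.

The closest later work is by Jotz Lean and Kirchhoff-Lukat
\cite[Theorems 3.1, 3.3 and 3.4]{JoKi18}. They first encode each linear
section of $TE\oplus T^*E$ by its base section and a derivation of
$E\oplus T^*M$, and then compute brackets in these terms. Our
Lemma~\ref{linear_brackets} is a local form of part of their results.
Its proof needs no prior dictionary between linear sections and
derivations, not even the one for linear vector fields.

The ingredients of our argument are known. The operator $\Delta^0$ is
the standard Dorfman connection \cite[Example 4.2]{Jotz18} of a trivial
connection. Heuer and Jotz Lean \cite[\S 2.2]{HeJo20} deduce from the
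main theorem that a change of splitting changes $\Delta$ by a tensor;
we reverse this logic. Batakidis and Petalidou \cite{BaPe20} describe
the affine structure on a related class of Dorfman connections. The
coordinate formula \eqref{bracket_coordinates} is the generalised Lie
derivative of double field theory, see \cite{HoHuZw10}. Finally, the
Jacobi identity with a core section is used to identify curvature
terms by Gracia-Saz and Mehta \cite{GrMe10} for VB-algebroids, and by
Jotz Lean \cite{Jotz19} for the VB-Courant algebroids of Li-Bland
\cite{LiBland12}. No result of these papers is assumed below. Beyond
elementary calculus on manifolds, we only use the three classical
identities \eqref{jacobi}--\eqref{symmetric} of the standard bracket,
and the proof of the main theorem does not need them.

\subsubsection*{Outline of the paper}
Section~\ref{preliminaries} recalls the standard Courant algebroid and
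writes the double vector bundle $TE\oplus T^*E$ in a chart.
Section~\ref{dorfman} does the same for Dorfman connections. In
Section~\ref{main} we compare the two descriptions to get the main
theorem, and then we read off the Courant algebroid structure.

\subsubsection*{Notation and conventions}
We fix a smooth vector bundle $q\colon E\to M$ and set
\[
\TT E=TE\oplus T^*E,\qquad Q=TM\oplus E^*,\qquad Q^*=E\oplus T^*M.
\]
Sections and elements of $Q$ are written $\nu=(X,\varepsilon)$ or
$\nu_k=(X_k,\varepsilon_k)$, and those of $Q^*$ are written
$\tau=(e,\theta)$. They are paired by
$\langle\nu,\tau\rangle=\varepsilon(e)+\theta(X)$. The fibrewise linear
function on $E$ given by $\varepsilon\in\Gamma(E^*)$ is
$\ell_\varepsilon$. Repeated indices are summed.

When a frame of a vector bundle has been chosen, $Z(s)$ is the
componentwise derivative of a section $s$ along a vector field $Z$. If
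$s$ can be paired with a section $t$, then $\langle\dr s,t\rangle$ is
the one-form $Z\mapsto\langle Z(s),t\rangle$.

\section{Preliminaries}\label{preliminaries}

\subsection{The standard Courant algebroid}
For sections $u=(V,\alpha)$ and $v=(W,\beta)$ of $\TT E\to E$, the
\textbf{anchor}, the \textbf{pairing} and the \textbf{Courant-Dorfman
bracket} are
\[
\rho(u)=V,\qquad\langle u,v\rangle=\alpha(W)+\beta(V),\qquad
\lb u,v\rb=([V,W],\ldr{V}\beta-\ip{W}\dr\alpha).
\]
As on any manifold \cite{Courant90,Roytenberg99}, they satisfy
\begin{align}
\lb\lb u,v\rb,w\rb&=\lb u,\lb v,w\rb\rb-\lb v,\lb u,w\rb\rb,
  \label{jacobi}\\
\rho(u)\langle v,w\rangle
  &=\langle\lb u,v\rb,w\rangle+\langle v,\lb u,w\rb\rangle,
  \label{invariance}\\
\lb u,v\rb+\lb v,u\rb&=(0,\dr\langle u,v\rangle).\label{symmetric}
\end{align}
The last two identities give, for $F\in C^\infty(E)$, the usual rules
\begin{equation}\label{leibniz}
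\begin{split}
\lb u,Fv\rb&=F\lb u,v\rb+V(F)v,\\
\lb Fu,v\rb&=F\lb u,v\rb-W(F)u+\langle u,v\rangle(0,\dr F).
\end{split}
\end{equation}
A \textbf{Dirac structure} is a maximally isotropic subbundle whose
sections are closed under the bracket.

In any coordinates we have $[V,W]=V(W)-W(V)$,
$\ldr{V}\beta=V(\beta)+\beta_k\dr V^k$ and
$\ip{W}\dr\alpha=W(\alpha)-W^k\dr\alpha_k$. Hence
\begin{equation}\label{bracket_coordinates}
\lb u,v\rb=V(v)-W(u)+(0,\langle\dr u,v\rangle).
\end{equation}

\subsection{The double vector bundle
\texorpdfstring{$TE\oplus T^*E$}{TE+T*E}}\label{charts}
The manifold $\TT E$ is also a vector bundle over $Q$, see
\cite{Mackenzie05}. The projection $\Phi\colon\TT E\to Q$ applies $Tq$
to vectors and restricts covectors to the fibres of $E$. The addition
$+_{TM}$ of vectors is the derivative of the addition of $E$, and the
addition of covectors is defined by
$(\alpha+_{E^*}\alpha')(V+_{TM}V')=\alpha(V)+\alpha'(V')$.

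A section of $\TT E\to E$ is \textbf{linear over} $\nu\in\Gamma(Q)$ if
it is a vector bundle morphism from $E\to M$ to $\TT E\to Q$ covering
$\nu$. The \textbf{core section} of $\tau\in\Gamma(Q^*)$ is
$\tau^\uparrow=(e^\uparrow,q^*\theta)$, where
$e^\uparrow(y)=\frac{d}{dt}\big|_{t=0}(y+te(m))$ for $y\in E_m$. The
\textbf{core-linear section} of $\psi\in\Gamma(\Hom(E,Q^*))$ is given by
$\widetilde\psi(e(m))=(\psi e)^\uparrow(e(m))$.

A \textbf{linear splitting} is a morphism of double vector bundles
$\Sigma\colon Q\times_ME\to\TT E$ inducing the identity on $Q$ and on
$E$. That is, $\Sigma$ is smooth, and $\Sigma(\nu,y)$ lies over $\nu$
and over $y$, is linear in $\nu$ in the bundle $\TT E\to E$, and is
linear in $y$ in the bundle $\TT E\to Q$. Such a map is automatically
injective.

\medskip

By a \textbf{chart} we mean an open set $U\subseteq M$ with coordinates
$x^i$ and a frame $b_a$ of $E|_U$. It gives mutually dual frames of $Q$
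and $Q^*$ over $U$, and coordinates $(x^i,y^a)$ on $E|_U$. For $m\in U$
and $y\in E_m$, we identify $Q_m\oplus Q_m^*$ with $\TT_yE$ by
\begin{equation}\label{identification}
\nu\oplus\tau=\bigl(X^i\partial_{x^i}+e^a\partial_{y^a},\;
\theta_i\dr x^i+\varepsilon_a\dr y^a\bigr).
\end{equation}
Then
\[
\Phi(\nu\oplus\tau)=\nu,\qquad \tau^\uparrow=0\oplus\tau,\qquad
\langle\nu_1\oplus\tau_1,\nu_2\oplus\tau_2\rangle
=\langle\nu_1,\tau_2\rangle+\langle\nu_2,\tau_1\rangle.
\]
The sum over $Q$ of $\nu\oplus\tau\in\TT_yE$ and
$\nu\oplus\tau'\in\TT_{y'}E$ is
$\nu\oplus(\tau+\tau')\in\TT_{y+y'}E$. Indeed, the sum of the two
vectors has components $(X,e+e')$, and on it the sum of the two
covectors takes the value $(\theta+\theta')(X)+\varepsilon(e+e')$. So
$(y,\tau)$ are linear coordinates on the fibres of $\Phi$.

It follows that, over $U$, the linear sections over $\nu$ are the maps
$y\mapsto\nu\oplus Ay$ with $A\in\Gamma(\Hom(E,Q^*)|_U)$. In particular
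$\widetilde\psi=0\oplus\psi y$, and two linear sections over the same
$\nu$ differ by $\widetilde\psi$ for a unique $\psi$. Likewise, the
linear splittings over $U$ are exactly the maps
\begin{equation}\label{local_splitting}
\Sigma(\nu,y)=\nu\oplus S^\Sigma(\nu,y),\qquad
S^\Sigma\in\Gamma\bigl(\Hom(Q\otimes E,Q^*)|_U\bigr).
\end{equation}

\section{Dorfman connections: definition and local form}\label{dorfman}
We only need the following case of the notion introduced in
\cite{Jotz18}.

\begin{definition}
A \textbf{Dorfman connection} is an $\R$-bilinear map
$\Delta\colon\Gamma(Q)\times\Gamma(Q^*)\to\Gamma(Q^*)$ such that, for
all $f\in C^\infty(M)$,
\begin{enumerate}
\item[(a)] $\Delta_{f\nu}\tau=f\Delta_\nu\tau
  +\langle\nu,\tau\rangle(0,\dr f)$,
\item[(b)] $\Delta_\nu(f\tau)=f\Delta_\nu\tau+X(f)\tau$,
\item[(c)] $\Delta_\nu(0,\dr f)=(0,\dr(X(f)))$.
\end{enumerate}
Its \textbf{dual bracket} on $\Gamma(Q)$ and its \textbf{curvature} are
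defined by
\begin{align}
\langle\lb\nu_1,\nu_2\rb_\Delta,\tau\rangle
&=X_1\langle\nu_2,\tau\rangle-\langle\nu_2,\Delta_{\nu_1}\tau\rangle,
\label{dual}\\
R_\Delta(\nu_1,\nu_2)
&=\Delta_{\nu_1}\Delta_{\nu_2}-\Delta_{\nu_2}\Delta_{\nu_1}
-\Delta_{\lb\nu_1,\nu_2\rb_\Delta}.\notag
\end{align}
\end{definition}

Equation \eqref{dual} says that $\lb\nu,\cdot\,\rb_\Delta$ and
$\Delta_\nu$ are dual derivations. It turns (a) and (b) into the
Leibniz rules in the two arguments of the bracket, and (c) into
$\pr_{TM}\lb\nu_1,\nu_2\rb_\Delta=[X_1,X_2]$. So $\Delta$ is equivalent
to a \textbf{dull bracket} on $Q$ with anchor $\pr_{TM}$, in the
terminology of \cite{Jotz18}.

Dorfman connections are local operators. Suppose that $\nu$ or $\tau$
vanishes near $m$. It is then unchanged by multiplication with a
suitable function $f$ that vanishes near $m$, and (a) or (b) gives
$(\Delta_\nu\tau)(m)=0$. Hence Dorfman connections restrict to open
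sets and glue, as ordinary connections do.

\begin{example}
In a chart, set
\begin{equation}\label{flat}
\Delta^0_\nu\tau=X(\tau)+(0,\langle\dr\nu,\tau\rangle)
=\bigl(X(e^a)b_a,\;\ldr{X}\theta+e^a\dr\varepsilon_a\bigr).
\end{equation}
The two expressions agree because
$\langle\dr\nu,\tau\rangle=\theta_i\dr X^i+e^a\dr\varepsilon_a$. The
first one satisfies (a) and (b) by the product rule, and the second one
satisfies (c) since $\ldr{X}\dr f=\dr(X(f))$. So $\Delta^0$ is a Dorfman
connection over $U$.
\end{example}

\begin{proposition}\label{local_form}
In a chart, the Dorfman connections are exactly the maps
\begin{equation}\label{local_dorfman}
\Delta_\nu(e,\theta)=\Delta^0_\nu(e,\theta)-S^\Delta(\nu,e),\qquad
S^\Delta\in\Gamma\bigl(\Hom(Q\otimes E,Q^*)|_U\bigr).
\end{equation}
In particular, every Dorfman connection satisfies
$\Delta_\nu(0,\theta)=(0,\ldr{X}\theta)$.
\end{proposition}

\begin{proof}
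An $\R$-bilinear map $\Delta$ satisfies (a) and (b) if and only if
$\Delta^0-\Delta$ is $C^\infty(U)$-bilinear. It then satisfies (c) if
and only if this tensor vanishes on all $(0,\dr f)$, that is, on
$0\oplus T^*U$.
\end{proof}

\section{Linear splittings of
\texorpdfstring{$TE\oplus T^*E$}{TE+T*E}}\label{main}

\subsection{The correspondence with Dorfman connections}
Call a linear splitting $\Sigma$ and a Dorfman connection $\Delta$
\textbf{related} if \eqref{relation} holds for all sections
$\nu=(X,\varepsilon)$ and $e$ and all points $m$. This condition is
local on $M$ and does not refer to a chart.

Choose a chart. Since $\ell_\varepsilon=\varepsilon_ay^a$, we have at the
point $e(m)$
\[
T_me\,X(m)=X^i\partial_{x^i}+X(e^a)\partial_{y^a},\qquad
\dr_{e(m)}\ell_\varepsilon=\varepsilon_a\dr y^a+e^a\dr\varepsilon_a.
\]
By \eqref{identification} and \eqref{flat}, this means that
\[
\bigl(T_me\,X(m),\dr_{e(m)}\ell_\varepsilon\bigr)
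=\nu\oplus\Delta^0_\nu(e,0),
\]
with the right-hand side evaluated at $m$. By \eqref{local_splitting}
and \eqref{local_dorfman}, equation \eqref{relation} therefore reads
\[
\nu\oplus S^\Sigma(\nu,e)
=\nu\oplus\bigl(\Delta^0_\nu(e,0)-\Delta_\nu(e,0)\bigr)
=\nu\oplus S^\Delta(\nu,e).
\]
So $\Sigma$ and $\Delta$ are related over $U$ if and only if
$S^\Sigma=S^\Delta$.

Both tensors range freely over the same space. Hence, over the domain
of any chart, each splitting is related to exactly one Dorfman
connection, and each Dorfman connection to exactly one splitting. Given
either object over $M$, its partners over two charts agree on the
overlap, because the overlap is again the domain of a chart. They glue
to a unique partner over $M$. This proves the main theorem.

\begin{theorem}[{\cite[Theorem 4.1]{Jotz18}}]\label{main_theorem}
Let $E\to M$ be a vector bundle. For each linear splitting
$\Sigma\colon(TM\oplus E^*)\times_ME\to TE\oplus T^*E$, the formulas
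\eqref{relation} and
$\Delta_{(X,\varepsilon)}(0,\theta)=(0,\ldr{X}\theta)$ define a Dorfman
connection
\[
\Delta\colon\Gamma(TM\oplus E^*)\times\Gamma(E\oplus T^*M)
\to\Gamma(E\oplus T^*M).
\]
For each Dorfman connection $\Delta$, formula \eqref{relation} defines
a linear splitting $\Sigma$. The two constructions are mutually
inverse.
\end{theorem}

By \eqref{dual}, the linear splittings are then also in bijection with
the dull brackets on $TM\oplus E^*$ anchored by $\pr_{TM}$.

\begin{example}
Let $\nabla$ be a linear $TM$-connection on $E$, with
$\nabla_Xe=X(e)+\omega(X)e$ in a chart. The Dorfman connection
$\Delta_\nu\tau=(\nabla_Xe,\ldr{X}\theta
+\langle\nabla^*_\cdot\varepsilon,e\rangle)$
has the tensor
$S^\Delta(\nu,e)=(-\omega(X)e,\langle\varepsilon,\omega(\cdot)e\rangle)$.
Its splitting is thus
\[
\Sigma(\nu,y)=\bigl(X^i\partial_{x^i}-\omega^a_c(X)y^c\partial_{y^a},\;
\varepsilon_a(\dr y^a+y^c\omega^a_c)\bigr).
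\]
The image is the sum of the horizontal bundle of $\nabla$ and its
annihilator, as in \cite[Example 4.2]{Jotz18}.
\end{example}

\subsection{The pairing, the anchor and the bracket in a splitting}
From now on $\Sigma$ and $\Delta$ are related, and $S$ is their common
tensor in a chart. The \textbf{horizontal lift} of $\nu\in\Gamma(Q)$ is
the linear section $\sigma(\nu)\colon y\mapsto\Sigma(\nu(q(y)),y)$, so
that $\sigma(\nu)=\nu\oplus S(\nu,y)$. We set
\[
\Skew_\Delta(\nu_1,\nu_2)
=\pr_{E^*}\bigl(\lb\nu_1,\nu_2\rb_\Delta+\lb\nu_2,\nu_1\rb_\Delta\bigr).
\]

\begin{theorem}[{\cite[Theorem 4.5]{Jotz18}}]\label{pairing}
The pairing on $TE\oplus T^*E$ is given by
\[
\langle\sigma(\nu_1),\sigma(\nu_2)\rangle
=\ell_{\Skew_\Delta(\nu_1,\nu_2)},\qquad
\langle\sigma(\nu),\tau^\uparrow\rangle=q^*\langle\nu,\tau\rangle,\qquad
\langle\tau_1^\uparrow,\tau_2^\uparrow\rangle=0.
\]
\end{theorem}

\begin{proof}
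The last two formulas are read off from \S\ref{charts}. For the first,
insert \eqref{flat} and \eqref{local_dorfman} in \eqref{dual}:
\[
\langle\lb\nu_1,\nu_2\rb_\Delta,\tau\rangle
=\langle X_1(\nu_2)-X_2(\nu_1),\tau\rangle
+\langle\nu_2,S(\nu_1,e)\rangle.
\]
The first term is skew-symmetric in $\nu_1,\nu_2$. Hence
\[
\langle\Skew_\Delta(\nu_1,\nu_2),e\rangle
=\langle\nu_2,S(\nu_1,e)\rangle+\langle\nu_1,S(\nu_2,e)\rangle
=\langle\sigma(\nu_1),\sigma(\nu_2)\rangle\circ e.\qedhere
\]
\end{proof}

By (a) and (b), $\nabla_\nu e=\pr_E\Delta_\nu(e,0)$ is a linear
$Q$-connection on $E$. Let $\nabla^*$ be its dual. The linear vector
field $\widehat{\nabla_\nu}$ is characterised by
$q^*f\mapsto q^*(X(f))$ and $\ell_\eta\mapsto\ell_{\nabla^*_\nu\eta}$,
for $f\in C^\infty(M)$ and $\eta\in\Gamma(E^*)$.

\begin{theorem}[{\cite[Theorem 4.8]{Jotz18}}]\label{anchor}
The anchor is given by $\rho(\sigma(\nu))=\widehat{\nabla_\nu}$ and
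$\rho(\tau^\uparrow)=e^\uparrow$.
\end{theorem}

\begin{proof}
By \eqref{relation}, the value of $\rho(\sigma(\nu))$ at $e(m)$ is
$T_me\,X(m)-(\nabla_\nu e)^\uparrow(e(m))$. This vector sends $q^*f$ to
$X(f)$ and $\ell_\eta$ to
$X\langle\eta,e\rangle-\langle\eta,\nabla_\nu e\rangle
=\langle\nabla^*_\nu\eta,e\rangle$, evaluated at $m$. The second formula
holds by definition.
\end{proof}

For the bracket, we look at the three terms of
\eqref{bracket_coordinates} one at a time.

\begin{lemma}\label{linear_brackets}
The bracket of two core sections is zero, and the bracket of two linear
sections is linear. In a chart,
\begin{equation}\label{linear_core}
\lb\nu\oplus Ay,\tau^\uparrow\rb=(\Delta^0_\nu\tau-Ae)^\uparrow.
\end{equation}
\end{lemma}

\begin{proof}
A core section $\tau^\uparrow$ has components independent of $y$, has
anchor $e^a\partial_{y^a}$, and is orthogonal to the summand $Q^*$. So
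all three terms of \eqref{bracket_coordinates} vanish for two core
sections. For $u=\nu\oplus Ay$ and $v=\tau^\uparrow$, they are the core
sections of $X(\tau)$, of $-Ae$ and of $(0,\langle\dr\nu,\tau\rangle)$.
This is \eqref{linear_core}.

A section is linear if and only if its $Q$-components have degree $0$
and its $Q^*$-components have degree $1$, as homogeneous polynomials in
$y$. Let $u$ and $v$ be linear. Their anchors have the form
$X^i\partial_{x^i}+(\pr_EAy)^a\partial_{y^a}$ and so preserve degrees.
Hence the first two terms of \eqref{bracket_coordinates} are linear
sections. The form $\langle\dr u,v\rangle$ is a sum of forms $g\,\dr h$,
where one of $g,h$ has degree $0$ and the other has degree $1$. In such
a form the coefficient of $\dr y^a$ has degree $0$ and that of
$\dr x^i$ has degree $1$. So the third term is linear too.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.9]{Jotz18}}]\label{bracket}
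The curvature $R_\Delta(\nu_1,\nu_2)(e,\theta)$ is tensorial in $e$ and
independent of $\theta$, and the Courant-Dorfman bracket is given by
\begin{enumerate}
\item[(i)] $\lb\tau_1^\uparrow,\tau_2^\uparrow\rb=0$,
\item[(ii)] $\lb\sigma(\nu),\tau^\uparrow\rb=(\Delta_\nu\tau)^\uparrow$,
\item[(iii)] $\lb\sigma(\nu_1),\sigma(\nu_2)\rb
=\sigma(\lb\nu_1,\nu_2\rb_\Delta)
-\widetilde{R_\Delta(\nu_1,\nu_2)(\cdot,0)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is in Lemma~\ref{linear_brackets}, and (ii) is
\eqref{linear_core} with $A=S(\nu,\cdot)$.

By the same lemma, $\chi=\lb\sigma(\nu_1),\sigma(\nu_2)\rb$ is linear.
It lies over $\lb\nu_1,\nu_2\rb_\Delta$, because \eqref{invariance},
(ii) and \eqref{dual} give
\[
\langle\chi,\tau^\uparrow\rangle
=q^*\bigl(X_1\langle\nu_2,\tau\rangle
-\langle\nu_2,\Delta_{\nu_1}\tau\rangle\bigr)
=q^*\langle\lb\nu_1,\nu_2\rb_\Delta,\tau\rangle.
\]
Thus $\chi=\sigma(\lb\nu_1,\nu_2\rb_\Delta)-\widetilde\psi$ for some
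$\psi\in\Gamma(\Hom(E,Q^*))$. Apply $\lb\,\cdot\,,\tau^\uparrow\rb$ to
this equality. On the left, use \eqref{jacobi} and (ii). On the right,
use (ii) and $\lb\widetilde\psi,\tau^\uparrow\rb=-(\psi e)^\uparrow$,
which is \eqref{linear_core} with $\nu=0$. We obtain
\[
\Delta_{\nu_1}\Delta_{\nu_2}\tau-\Delta_{\nu_2}\Delta_{\nu_1}\tau
=\Delta_{\lb\nu_1,\nu_2\rb_\Delta}\tau+\psi e.
\]
So $R_\Delta(\nu_1,\nu_2)(e,\theta)=\psi e$, which proves (iii) and the
first assertion.
\end{proof}

\begin{corollary}[{\cite[Corollaries 4.6 and 4.11]{Jotz18}}]\label{dirac}
The image $L$ of $\Sigma$ is maximally isotropic if and only if
$\lb\cdot\,,\cdot\rb_\Delta$ is skew-symmetric. It is a Dirac structure
if and only if $(Q,\pr_{TM},\lb\cdot\,,\cdot\rb_\Delta)$ is a Lie
algebroid.
\end{corollary}

\begin{proof}
The bundle $L\to E$ has half the rank of $\TT E$ and is spanned by the
horizontal lifts. The $TM$-component of $\lb\cdot\,,\cdot\rb_\Delta$ is
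always skew-symmetric, so the first claim follows from
Theorem~\ref{pairing}.

If $L$ is isotropic, then by \eqref{leibniz} its closure under the
bracket can be tested on horizontal lifts. Now $\Phi$ is injective on
each fibre of $L$ and kills core-linear sections. So, by
Theorem~\ref{bracket}, closure is equivalent to $R_\Delta=0$. Dualising
derivations preserves commutators, hence $R_\Delta=0$ is equivalent to
the Jacobi identity for $\lb\cdot\,,\cdot\rb_\Delta$.
\end{proof}

\begin{remark}
If $\dim M>0$, then $\Gamma(L)$ is closed under the bracket if and only
if $R_\Delta=0$, with no assumption of isotropy. Closure implies
$R_\Delta=0$ as above. Conversely, if $R_\Delta=0$ then $\sigma$
preserves brackets. Comparing the Leibniz rule for
$\lb f\nu_1,\nu_2\rb_\Delta$ with \eqref{leibniz} gives
$\langle\sigma(\nu_1),\sigma(\nu_2)\rangle\,q^*\dr f=0$ for all
$f\in C^\infty(M)$. So $L$ is isotropic, and the preceding proof
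applies. That the Jacobi identity can force skew-symmetry in this way
was noticed by Grabowski and Marmo \cite{GrMa01}.
\end{remark}

\end{document}
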